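\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{tikz}
\usetikzlibrary{arrows,automata}
\usepackage{hyperref}

\newcommand{\Prb}{\mathrm{Pr}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Until}{\mathbin{\mathsf{U}^{\leq t}}}
\newcommand{\reach}{\lozenge^{\leq t}}
\newcommand{\Ninf}{\mathbb{N}_\infty}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\TV}{\mathrm{TV}}
\allowdisplaybreaks

\title{Optimal Error Bounds for Approximate Bisimulation on Continuous-Time Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Optimal Error Bounds for Approximate Bisimulation on CTMCs}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We determine the largest possible difference of the timed reachability probabilities of two $(\varepsilon,\delta)$-bisimilar states of a continuous-time Markov chain, for all tolerances, maximal exit rates $q$ and deadlines $t$. We also determine which pairs of probabilities can occur. For $qt\to\infty$, the worst-case error is asymptotic to $1-2e^{-\varepsilon qt}\Phi(-\delta\sqrt{qt}/2)$, uniformly in $\varepsilon$ and $\delta$, where $\Phi$ is the normal distribution function. The same asymptotics hold for the worst case over all time-bounded properties. A bound independent of $q$ and $t$ and the optimal bound for reward-bounded reachability are given as well.
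\end{abstract}

\section{Introduction}

Continuous-time Markov chains (CTMCs) model systems whose state changes after exponentially distributed delays, such as queues, fault trees and reaction networks. Much of their verification reduces to timed reachability, i.e., to the probability of visiting a set of goal states before a deadline $t$ \cite{BHHK03}.

The parameters of such a model are typically estimates, so one wants to know how far these probabilities can move when the parameters do. Spork, Baier, Katoen, Kl\"uppelholz and Piribauer \cite{SBKKP25} formalize this question by $(\varepsilon,\delta)$-bisimulation. Here, related states may differ by $\varepsilon$ in their transition probabilities and by a factor $e^\delta$ in their exit rates. If all exit rates are at most $q$, they show that the timed reachability probabilities of related states differ by at most
\begin{equation}\label{eq:old}
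1-e^{-qt(e^\delta(1+\varepsilon)-1)} .
\end{equation}
This is tight for $\delta=0$. For $\varepsilon=0$ they give a better bound in terms of an Erlang chain, and for general tolerances they also propose to split the bisimulation and add the bounds for the two special cases. A finer analysis of the general case is left open in \cite{SBKKP25}.

In this paper we solve the general case. The worst-case difference equals
\begin{equation}\label{eq:new}
\sup_{n\geq 1}\Bigg(1-e^{-qt}\sum_{k<n}\frac{((1-\varepsilon)qt)^k}{k!}
-(1-\varepsilon)^n e^{-qte^{-\delta}}\sum_{k\geq n}\frac{(qte^{-\delta})^k}{k!}\Bigg),
\end{equation}
and we identify the optimal $n$ and a chain that attains this value. We then ask whether \eqref{eq:new} also bounds the error of every other time-bounded property. For $\delta>0$ it does not, but it does so up to a factor that tends to $1$ as $qt$ grows.

\begin{figure}[t]
\centering
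\begin{tikzpicture}[->,>=stealth',shorten >=1pt,auto,semithick,
 every state/.style={minimum size=7mm,inner sep=0pt}]
\node[state] (u2) at (0,0) {$u_2$};
\node[state] (u1) at (2,0) {$u_1$};
\node[state,fill=green!50] (g) at (4,0) {$g$};
\node[state] (v1) at (6,0) {$v_1$};
\node[state] (v2) at (8,0) {$v_2$};
\node[state,fill=yellow!60] (f) at (7,-1.2) {$f$};
\path (u2) edge node {$\frac34$} (u1)
 (u2) edge[bend right=35] node[below] {$\frac14$} (g)
 (u1) edge node {$1$} (g)
 (v2) edge node[above] {$\frac34$} (v1)
 (v1) edge node[above] {$\frac34$} (g)
 (v2) edge node {$\frac14$} (f)
 (v1) edge node[swap] {$\frac14$} (f);
\end{tikzpicture}
\caption{The CTMC of Example~\ref{ex:intro}. Edges carry probabilities. The states $u_i$ have exit rate $2$, the states $v_i$ have exit rate $1$, and $g$ and $f$ are absorbing.}
\label{fig:intro}
\end{figure}

\begin{example}\label{ex:intro}
Let $q=2$, $t=1$, $\varepsilon=\frac14$ and $\delta=\ln 2$. The bound \eqref{eq:old} is about $0.950$, and splitting gives about $0.393+0.330=0.723$. In Fig.~\ref{fig:intro}, the states $u_2$ and $v_2$ are $(\varepsilon,\delta)$-bisimilar. They reach $g$ in time with probabilities $1-\frac52e^{-2}$ and $\frac9{16}(1-2e^{-1})$, which differ by about $0.513$. We will see that no CTMC has a larger difference for these parameters.
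\end{example}

The example shows the general pattern. One side runs as fast as allowed and leaks probability to the goal. The other side runs as slowly as allowed and leaks probability to a fail state. We prove that every pair of related states is dominated by a mixture of such pairs, with the \emph{same} mixing weights on both sides.

\paragraph{Main Contributions.} We obtain the following results.
\begin{itemize}
\item We define \emph{leaky Erlang CTMCs} and prove that they dominate all pairs of $(\varepsilon,\delta)$-bisimilar states. The chain need not be uniform, and the bisimulation need not be transitive (Section~\ref{sec:leaky}).
\item We describe all pairs of timed reachability probabilities of $(\varepsilon,\delta)$-bisimilar states and deduce the optimal bound \eqref{eq:new}. We also prove the bound $\varepsilon m+\delta\sqrt{m/(2\pi)}$, where $m$ is the expected number of steps until absorption. It holds for all rates and deadlines, and both constants are optimal (Section~\ref{sec:reach}).
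\item We bound the error for arbitrary time-bounded properties and show that reachability is asymptotically the worst case. We also obtain approximate preservation of nested CSL formulas with deadlines (Section~\ref{sec:all}).
\item We give the optimal bound for reward-bounded reachability with positive rewards, where the rewards may be perturbed too (Section~\ref{sec:rewards}).
\end{itemize}
Complete proofs are in the appendix.

\paragraph{Related Work.}
In discrete time, $\varepsilon$-bisimulation is due to Desharnais \textit{et al.} \cite{DLT08}. Bian and Abate \cite{BA17} prove the tight bound $1-(1-\varepsilon)^k$ for all properties of the first $k$ steps. Section~\ref{sec:all} is a continuous-time counterpart of their theorem. For unbounded reachability in discrete time, the bound $\varepsilon m$ is known and tight \cite{HS21,SBKPQ24}. Relaxing the thresholds of nested formulas follows \cite{DAK12}.

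For CTMCs, the closest work is \cite{SBKKP25}. Our extremal chains combine its Erlang chains with the leaking self-loop of \cite{BA17}. For $\delta=0$ and for $\varepsilon=0$, the value \eqref{eq:new} reduces to the respective bound of \cite{SBKKP25}. In the latter case it is the total variation distance of two Poisson distributions, for which exact formulas and the estimate in Corollary~\ref{cor:closed}(1) are known \cite{AJ06}. Error bounds for a given reduction of a given CTMC are derived in \cite{HTZ26,MS24,SSM19}. They depend on the generator of the chain, whereas we ask what the tolerances alone guarantee.

Some of our tools have counterparts in other areas. Regions of attainable probability pairs, and Gaussian limits for them, appear in the composition theorems of differential privacy \cite{DRS22,KOV15}. The variation distance of jump processes can be bounded through Hellinger processes \cite{KLS86}. To get the sharp constant we instead compare the likelihood ratio with a geometric Brownian motion, in the manner of the robustness argument for the Black--Scholes formula \cite{EJS98}.

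\section{Preliminaries}\label{sec:prelim}

\textbf{Distributions.} The Dirac distribution at $u$ is $1_u$. For $z\geq0$, let $\psi_z(k)=e^{-z}z^k/k!$ be the Poisson probabilities and $\Psi_z(n)=\sum_{k\geq n}\psi_z(k)$ their tails. Recall that $\Psi_z(n)=\int_0^z\psi_\eta(n-1)\,d\eta$ for $n\geq1$. The total variation distance of two probability densities is $\TV(D,D')=1-\int\min\{D,D'\}$, with a sum in the discrete case. $\Phi$ is the standard normal distribution function, and $\Ninf=\{1,2,\ldots\}\cup\{\infty\}$.

\smallskip\noindent
\textbf{Markov chains.} A \emph{CTMC} $\mathcal M=(S,P,E,L)$ consists of a finite set $S$ of states, a stochastic matrix $P$ on $S$, exit rates $E\colon S\to\mathbb R_{>0}$ and a labeling $L\colon S\to2^{AP}$. It stays in $u$ for an exponential time with rate $E(u)$ and then moves according to $P(u,\cdot)$. Self-loops are allowed. $\Prb_s$ is the probability measure on paths from $s$. We call $\mathcal M$ \emph{$q$-bounded} if $E(u)\leq q$ for all $u$.

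\smallskip\noindent
\textbf{Reachability.} For $A,G\subseteq S$, the event $A\Until G$ says that $G$ is visited by time $t$ and that all earlier states are in $A$. We write $\reach G$ for $S\Until G$. The function $H_u(t)=\Prb_u(A\Until G)$ is nondecreasing. It equals $1$ for $u\in G$ and $0$ for $u\notin A\cup G$. For $u\in A\setminus G$ it satisfies $H_u(0)=0$ and the backward Kolmogorov equation
\begin{equation}\label{eq:kolmogorov}
\dot H_u=E(u)\Big(\sum\nolimits_{u'}P(u,u')H_{u'}-H_u\Big).
\end{equation}
A set of states is \emph{label-defined} if membership depends only on the label. The uniquely labeled goal state of \cite{SBKKP25} is an example.

\smallskip\noindent
\textbf{Approximate bisimulation.} For $R\subseteq S\times S$, let $R(A)$ be the image of $A$ under $R$.

\begin{definition}[\cite{SBKKP25}]
A reflexive and symmetric $R\subseteq S\times S$ is an \emph{$(\varepsilon,\delta)$-bisimulation} if all $(u,v)\in R$ and $A\subseteq S$ satisfy
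\[
L(u)=L(v),\qquad |\ln E(u)-\ln E(v)|\leq\delta,\qquad P(u,A)\leq P(v,R(A))+\varepsilon .
\]
We write $s\sim_{\varepsilon,\delta}s'$ if some such relation contains $(s,s')$.
\end{definition}

We use the weight function characterization of the third condition in the following form.

\begin{lemma}[\cite{SBKPQ24}]\label{lem:coupling}
Let $R$ be an $(\varepsilon,\delta)$-bisimulation and $(u,v)\in R$. There is a distribution $\omega_{u,v}$ on $S\times S$ with marginals $P(u,\cdot)$ and $P(v,\cdot)$ and with $\omega_{u,v}(R)\geq1-\varepsilon$.
\end{lemma}

\noindent
\textbf{Conventions.} Throughout, $\varepsilon\in[0,1)$,\footnote{For $\varepsilon\geq1$ the condition on $P$ is void. One state may then move to the goal and the other to a fail state, so the worst-case difference is $1-e^{-qt}$.} $\delta\geq0$ and $q,t>0$. We abbreviate
\[
r=1-\varepsilon,\qquad c=e^\delta,\qquad x=qt,\qquad y=x/c .
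\]
Given an $(\varepsilon,\delta)$-bisimulation $R$, let $K$ be the stochastic matrix on $R$ whose row $(u,v)$ is $\omega_{u,v}$ conditioned on $R$. By Lemma~\ref{lem:coupling},
\begin{equation}\label{eq:K}
r\sum_{v'}K((u,v),(u',v'))\leq P(u,u'),\quad
r\sum_{u'}K((u,v),(u',v'))\leq P(v,v').
\end{equation}

\section{Leaky Erlang CTMCs}\label{sec:leaky}

We first define the extremal chains (Section~\ref{sec:def}) and then compare arbitrary chains with them (Section~\ref{sec:comparison}).

\subsection{Definition and Basic Properties}\label{sec:def}

\begin{definition}\label{def:leaky}
A \emph{leaky Erlang CTMC} has two absorbing, uniquely labeled states $g$ and $f$ with exit rate $q$. Its other states are $u_n$ and $v_n$, where $n$ ranges over $\infty$ and a finite initial segment of $\{1,2,\ldots\}$. They share one label and satisfy
\begin{align*}
E(u_n)&=q, & P(u_n,\cdot)&=r\cdot1_{u_{n-1}}+\varepsilon\cdot1_g,\\
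E(v_n)&=q/c, & P(v_n,\cdot)&=r\cdot1_{v_{n-1}}+\varepsilon\cdot1_f,
\end{align*}
where $u_0=v_0=g$ and $\infty-1=\infty$.
\end{definition}

The equivalence with classes $\{g\}$, $\{f\}$ and $\{u_n,v_n\}$ is an $(\varepsilon,\delta)$-bisimulation. Indeed, the distributions of $u_n$ and $v_n$ on the classes differ only by moving mass $\varepsilon$ from $g$ to $f$.

From $u_n$, the goal is missed iff fewer than $n$ transitions occur until time $t$ and none of them leaks. From $v_n$, it is reached iff $n$ transitions occur in time and none of them leaks. Hence
\begin{equation}\label{eq:ab}
a_n\coloneqq\Prb_{u_n}(\reach g)=1-\sum_{k<n}r^k\psi_x(k),\qquad
b_n\coloneqq\Prb_{v_n}(\reach g)=r^n\Psi_y(n).
\end{equation}
For $n=\infty$ these values are the limits $a_\infty=1-e^{-\varepsilon x}$ and $b_\infty=0$.

\begin{lemma}\label{lem:slopes}
The sequences $(a_n)$ and $(b_n)$ are strictly decreasing. The ratios
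\[
\kappa_n\coloneqq\frac{a_n-a_{n+1}}{b_n-b_{n+1}}=\frac{\psi_x(n)}{\psi_y(n)+\varepsilon\Psi_y(n+1)}
\]
are nondecreasing in $n$, and they tend to $\infty$ if $\delta>0$.
\end{lemma}

\subsection{A Comparison Theorem}\label{sec:comparison}

We allow different sets on the two sides, as this is needed for nested formulas later. For reachability, take $A=A'=S$ and a label-defined $G=G'$.

\begin{theorem}\label{thm:comparison}
Let $R$ be an $(\varepsilon,\delta)$-bisimulation on a $q$-bounded CTMC, and let $R(A)\subseteq A'$ and $R(G)\subseteq G'$. For every $(s,s')\in R$ with $s'\notin G'$ there is a probability distribution $(w_n)$ on $\Ninf$, independent of $t$, such that
\[
\Prb_s(A\Until G)\leq\sum_{n\in\Ninf}w_na_n
\qquad\text{and}\qquad
\Prb_{s'}(A'\Until G')\geq\sum_{n\in\Ninf}w_nb_n .
\]
\end{theorem}

\paragraph{Proof sketch.} By \eqref{eq:K}, both sides follow $K$ with probability $r$ in each step. We count the remaining mass as a success on the left and as a failure on the right. Lowering the rate on the right to $1/c$ times the rate on the left can only decrease its probability. After this change, uniformizing the left side with rate $q$ and the right side with rate $q/c$ produces the same discrete-time chain on $R$. We take $w_n$ to be the probability that this chain needs exactly $n$ steps to reach the goal. \qed

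\medskip
The use of two uniformization rates is essential. The proof of \eqref{eq:old} uses a single one, which turns the tolerance $\delta$ into an additional leak in every step.

\section{Optimal Bounds for Timed Reachability Probabilities}\label{sec:reach}

Let $\mathcal P$ be the set of all pairs $(\Prb_s(\reach G),\Prb_{s'}(\reach G))$, taken over all $q$-bounded CTMCs, label-defined sets $G$ and states $s\sim_{\varepsilon,\delta}s'$ outside $G$. (Inside $G$, both probabilities are $1$.) The optimal error bound is
\[
B(\varepsilon,\delta,x)=\sup\{|p-p'| : (p,p')\in\mathcal P\}.
\]
Rescaling time shows that $q$ and $t$ enter only through $x$. Moreover, $B$ is nondecreasing in each argument, since larger $\varepsilon$, $\delta$ and $q$ admit more chains.

Define $\Lambda\colon[0,\infty)\to[0,1]$ by $\Lambda(b_n)=a_n$ for $n\in\Ninf$, by linear interpolation between consecutive $b_n$, and by $\Lambda(p)=a_1$ for $p\geq b_1$. This function is continuous. From right to left its slopes are $0,\kappa_1,\kappa_2,\ldots$, so it is nondecreasing and concave by Lemma~\ref{lem:slopes}. The following is our main result.

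\begin{theorem}\label{thm:main}
For all $\varepsilon\in[0,1)$, $\delta\geq0$ and $q,t>0$:
\begin{enumerate}
\item $\mathcal P=\{(p,p')\in[0,1]^2 : p\leq\Lambda(p')\text{ and }p'\leq\Lambda(p)\}$.
\item Let $N$ be the least $n\geq1$ with $\psi_x(n)\geq\psi_y(n)+\varepsilon\Psi_y(n+1)$, and $N=\infty$ if there is none. Then
\[
B(\varepsilon,\delta,x)=\max_{n\in\Ninf}(a_n-b_n)=a_N-b_N .
\]
This value is attained by $u_N$ and $v_N$, and $N$ is finite if $\delta>0$.
\end{enumerate}
\end{theorem}

\paragraph{Proof sketch.} Theorem~\ref{thm:comparison} and the concavity of $\Lambda$ give $p\leq\Lambda(p')$. Conversely, every pair in the region is realized by a random choice among leaky Erlang CTMCs in the first step. By Lemma~\ref{lem:slopes}, $a_n-b_n$ increases up to $n=N$ and does not increase afterwards. \qed

\medskip
Thus, tolerances $(\varepsilon,\delta)$ guarantee an error of at most $\theta$ if and only if $a_N-b_N\leq\theta$. As the extremal relation is an equivalence, requiring transitivity does not improve the bound. Item~1 gives the best possible bound when one of the two probabilities is known. For instance, $p'\leq b_n$ implies $p\leq a_n$, which says much more than $p\leq p'+B$ when both $a_n$ and $b_n$ are far below $B$.

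\begin{corollary}\label{cor:closed}
The optimal bound has the following properties.
\begin{enumerate}
\item $B(\varepsilon,0,x)=1-e^{-\varepsilon x}$ and $B(0,\delta,x)=\TV(\psi_x,\psi_y)\leq\delta\sqrt{x/(2e)}$.
\item $B(\varepsilon,\delta,x)\leq1-e^{-\varepsilon x}(1-B(0,\delta,x))\leq\varepsilon x+\delta\sqrt{x/(2e)}$.
\item If $\delta>0$, then $B(\varepsilon,\delta,x)$ is strictly smaller than \eqref{eq:old}. If also $\varepsilon>0$, it is strictly smaller than the splitting bound $B(\varepsilon,0,x)+B(0,\delta,x)$.
\end{enumerate}
\end{corollary}

If a chain has a few very fast states or the deadline is long, $qt$ can be much larger than the number of transitions that matter. The next bound does not depend on $q$ or $t$. The bound in terms of $m$ in \cite[Sect.~5]{SBKKP25} is restricted to $\varepsilon=0$ and is linear in $m$.

\begin{theorem}\label{thm:steps}
Let $G$ and $F$ be label-defined sets such that $G$ is unreachable from $F$. Let $s\sim_{\varepsilon,\delta}s'$, and let $m<\infty$ be the expected number of transitions from $s$ until $G\cup F$ is reached. Then, for all $t$,
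\[
|\Prb_s(\reach G)-\Prb_{s'}(\reach G)|\leq\varepsilon m+\delta\sqrt{\frac m{2\pi}} .
\]
Neither summand can be multiplied by a constant smaller than $1$.
\end{theorem}

\section{Bounds for Arbitrary Timed Properties}\label{sec:all}

Theorem~\ref{thm:comparison} carries over to nested formulas of the logic CSL \cite{BHHK03} with deadlines. For $a\in AP$, $p\in\mathbb R$ and $t>0$, consider the formulas
\[
\chi::=\mathit{true}\mid\mathit{false}\mid a\mid\neg a\mid\chi\wedge\chi\mid\chi\vee\chi\mid
\mathsf P_{\geq p}(\chi\Until\chi)\mid\mathsf P_{\leq p}(\neg\chi\Until\neg\chi).
\]
Let $\chi^+$ arise from $\chi$ by replacing each threshold $\geq p$ by $\geq p-B(\varepsilon,\delta,qt)$ and each threshold $\leq p$ by $\leq p+B(\varepsilon,\delta,qt)$, where $t$ is the deadline of that operator.

\begin{corollary}\label{cor:csl}
In a $q$-bounded CTMC, $s\sim_{\varepsilon,\delta}s'$ and $s\models\chi$ imply $s'\models\chi^+$.
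\end{corollary}

We now drop all restrictions on the property. Suppose a path visits $s_0,\ldots,s_k$ until time $t$, with completed residence times $t_0,\ldots,t_{k-1}$. Its \emph{timed trace up to $t$} is $L(s_0)t_0L(s_1)\ldots t_{k-1}L(s_k)$. A \emph{$t$-bounded property} $\varphi$ is a measurable set of such traces. Examples are until formulas with a time interval in $[0,t]$ and acceptance by a timed automaton within time $t$. Let
\[
B^*(\varepsilon,\delta,x)=\sup|\Prb_s(\varphi)-\Prb_{s'}(\varphi)|,
\]
taken over all $q$-bounded CTMCs, states $s\sim_{\varepsilon,\delta}s'$ and $t$-bounded properties $\varphi$. Clearly $B\leq B^*$. In discrete time, reachability is already the worst case \cite{BA17}. This fails as soon as rates are perturbed.

\begin{proposition}\label{prop:strict}
If $\delta>0$, then $B^*(\varepsilon,\delta,x)>B(\varepsilon,\delta,x)$. This is witnessed by a property that depends only on the label at time $t$.
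\end{proposition}

The reason is that the two sides can take turns in being the faster one. The next two theorems show that little can be gained in this way.

\begin{theorem}\label{thm:all}
For all $\varepsilon\in[0,1)$, $\delta\geq0$ and $x>0$,
\[
B^*(\varepsilon,\delta,x)\leq1-e^{-\varepsilon x}\Big(2\Phi\big(-\tfrac\delta2\sqrt{x+1}\big)-\tfrac\delta8\ln(1+x)\Big).
\]
In particular, $B^*=B$ if $\delta=0$.
\end{theorem}

\paragraph{Proof sketch.} Conditioning on a run of $K$ costs the factor $e^{-\varepsilon x}$ and leaves two pure birth processes whose rates differ by a factor of at most $c$. Their distance is the expectation of $\max\{0,1-e^Z\}$, where $Z$ is the log-likelihood ratio. We smooth this function with a Gaussian kernel whose variance shrinks as the process runs. Along $Z$, the smoothed function has a total drift of at most $\frac\delta8\ln(1+x)$. \qed

\begin{theorem}\label{thm:asymptotic}
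Let $\Gamma=1-2e^{-\varepsilon x}\Phi(-\delta\sqrt x/2)$. As $x\to\infty$, both $B(\varepsilon,\delta,x)$ and $B^*(\varepsilon,\delta,x)$ are of the form
\[
\Big(1+\mathcal O\Big(\frac{\ln^2x}{\sqrt x}\Big)\Big)\cdot\Gamma,
\]
where the implied constant does not depend on $\varepsilon\in[0,1)$ or $\delta\geq0$.
\end{theorem}

So, for large $qt$, all $t$-bounded properties are nearly preserved precisely when $\varepsilon qt$ and $\delta\sqrt{qt}$ are small. For \eqref{eq:old} to be small, $\delta qt$ must be small.

\begin{example}
Let $qt=10^4$, $\varepsilon=10^{-6}$ and $\delta=10^{-3}$. Then \eqref{eq:old} exceeds $0.9999$. Theorem~\ref{thm:all} bounds the error of every $t$-bounded property by $0.051$, and $\Gamma\approx0.049$.
\end{example}

\section{Optimal Bounds for Reward-Bounded Reachability}\label{sec:rewards}

Let $\rho\colon S\to\mathbb R_{>0}$ be the reward earned per time unit in each state. The event $\lozenge_{\leq z}G$ says that $G$ is reached with accumulated reward at most $z$. A tolerance for rewards is suggested as future work in \cite{SBKKP25}. We choose a multiplicative one. For $\mu\geq0$, an \emph{$(\varepsilon,\delta,\mu)$-bisimulation} is an $(\varepsilon,\delta)$-bisimulation whose pairs $(u,v)$ also satisfy $|\ln\rho(u)-\ln\rho(v)|\leq\mu$. Exchanging time and reward as in \cite{BHHK00,SBKKP25} gives the following.

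\begin{proposition}\label{prop:rewards}
Let $E(u)/\rho(u)\leq\hat q$ for all $u$, let $G$ be label-defined, and let $s,s'$ be related by an $(\varepsilon,\delta,\mu)$-bisimulation. Then, for all $z>0$,
\[
|\Prb_s(\lozenge_{\leq z}G)-\Prb_{s'}(\lozenge_{\leq z}G)|\leq B(\varepsilon,\delta+\mu,\hat qz).
\]
Equality is attained for every choice of $\varepsilon,\delta,\mu,\hat q$ and $z$.
\end{proposition}

\begin{remark}
For $\varepsilon>0$, states with reward $0$ cannot be ignored. Let all exit rates be $1$, and let $s$ and $s'$ move surely to $u$ and $v$, respectively. Let $P(u,u)=P(v,v)=1-\varepsilon$, $P(u,g)=\varepsilon$ and $P(v,g)=P(v,f)=\varepsilon/2$, with $g$ and $f$ absorbing. Give $u$ and $v$ reward $0$ and all other states reward $1$. Then $s\sim_{\varepsilon,0}s'$ via a relation that preserves rewards, but the probabilities of $\lozenge_{\leq z}g$ differ by $(1-e^{-z})/2$, however small $\varepsilon$ is. Hence the extension to nonnegative rewards in \cite[Sect.~6]{SBKKP25}, which first eliminates the states with reward $0$, does not hold for $\varepsilon>0$. The elimination does not preserve $(\varepsilon,\delta)$-bisimilarity.
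\end{remark}

\section{Conclusion and Future Work}

We determined exactly what $(\varepsilon,\delta)$-bisimilarity and a bound on the exit rates imply for timed reachability probabilities. The extremal cases are leaky Erlang CTMCs, and they also settle reward-bounded reachability with positive rewards. Errors in the transition probabilities accumulate linearly in $qt$, while errors in the rates accumulate like $\sqrt{qt}$. This remains true, with the same asymptotic constants, for all time-bounded properties.

We did not determine $B^*$ exactly for finite $qt$ and $\delta>0$. By the proof of Proposition~\ref{prop:strict}, this involves choosing in each step which side is faster. It also remains to extend Corollary~\ref{cor:csl} to nested formulas with general time intervals.

\appendix

\section{Proofs of Section~\ref{sec:leaky}}

\begin{proof}[of Lemma~\ref{lem:slopes}]
By \eqref{eq:ab}, $a_n-a_{n+1}=r^n\psi_x(n)>0$ and
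\[
b_n-b_{n+1}=r^n\big(\Psi_y(n)-r\Psi_y(n+1)\big)=r^n\big(\psi_y(n)+\varepsilon\Psi_y(n+1)\big)>0 .
\]
This gives the formula for $\kappa_n$. Dividing numerator and denominator by $\psi_y(n)$ yields
\[
\kappa_n=\frac{e^{y-x}c^n}{1+\varepsilon\sum_{j\geq1}\frac{y^j}{(n+1)\cdots(n+j)}} .
\]
The denominator is nonincreasing in $n$. The numerator is nondecreasing, and it is unbounded if $c>1$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:comparison}]
For a pair $j=(u,v)\in R$, let
\[
U_j(t)=1-\Prb_u(A\Until G)\qquad\text{and}\qquad H_j(t)=\Prb_v(A'\Until G').
\]
Let $R^\circ=\{(u,v)\in R: v\notin G'\}$ and fix $j=(u,v)\in R^\circ$. As $R(G)\subseteq G'$, we have $u\notin G$. Hence $U_j(0)=1$ and $H_j(0)=0$. Put $\alpha_j=E(u)/q\in(0,1]$ if $u\in A$, and $\alpha_j=0$ otherwise.

\smallskip\noindent\textbf{Differential inequalities.} We claim that
\begin{equation}\label{eq:diff}
\dot U_j\geq q\,\alpha_j\big(r(KU)_j-U_j\big)
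\qquad\text{and}\qquad
\dot H_j\geq\frac qc\,\alpha_j\big(r(KH)_j-H_j\big).
\end{equation}
If $u\notin A$, both right-hand sides vanish, $U_j$ is constant and $H_j$ is nondecreasing. If $u\in A$, then $u\in A\setminus G$ and $v\in A'\setminus G'$, so \eqref{eq:kolmogorov} applies on both sides. Since $P$ is stochastic, \eqref{eq:kolmogorov} also holds for the complementary probabilities. These are nonnegative, so \eqref{eq:K} gives the first inequality. In the equation for $H_j$, the bracket is nonnegative because $H_j$ is nondecreasing. We may therefore first replace $E(v)$ by its lower bound $E(u)/c$ and then apply \eqref{eq:K}. This gives the second inequality.

\smallskip\noindent\textbf{Uniformization.} For $j\in R^\circ$, let $\overline K(j,\cdot)=\alpha_jK(j,\cdot)+(1-\alpha_j)1_j$. Every nonnegative vector $V$ on $R$ satisfies
\[
r(\overline KV)_j-V_j=\alpha_j\big(r(KV)_j-V_j\big)-(1-\alpha_j)\varepsilon V_j\leq\alpha_j\big(r(KV)_j-V_j\big).
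\]
Let $W$ be the restriction of $\overline K$ to $R^\circ\times R^\circ$, and let $\mathbf z=\one-W\one\geq0$, where $\one$ is the all-ones vector. On $R\setminus R^\circ$ we have $U\geq0$ and $H=1$. By \eqref{eq:diff}, the restrictions of $U$ and $H$ to $R^\circ$ thus satisfy, componentwise,
\[
\dot U\geq q(rW-I)U\qquad\text{and}\qquad\dot H\geq\frac qc\big((rW-I)H+r\mathbf z\big).
\]
For $\eta\geq0$, the matrix $e^{\eta(rW-I)}=\sum_k\psi_\eta(k)r^kW^k$ is nonnegative. Variation of constants, with $U(0)=\one$ and $H(0)=0$, therefore yields
\begin{align*}
U(t)&\geq e^{x(rW-I)}\one=\sum_{k\geq0}r^k\psi_x(k)\,W^k\one,\\
H(t)&\geq\int_0^ye^{\eta(rW-I)}r\mathbf z\,d\eta=\sum_{k\geq0}r^{k+1}\Psi_y(k+1)\,W^k\mathbf z .
\end{align*}

\noindent\textbf{The weights.} Let $j=(s,s')$. Put $w_n=(W^{n-1}\mathbf z)_j$ for finite $n\geq1$ and $w_\infty=\lim_k(W^k\one)_j$. Since $W^{n-1}\mathbf z=W^{n-1}\one-W^n\one$, we have $(W^k\one)_j=\sum_{n>k}w_n$, where the sum includes $n=\infty$. The case $k=0$ shows that $w$ is a probability distribution. Exchanging the order of summation gives
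\[
U_j(t)\geq\sum_{n\in\Ninf}w_n\sum_{k<n}r^k\psi_x(k)=1-\sum_{n\in\Ninf}w_na_n .
\]
The bound on $H$ reads $H_j(t)\geq\sum_{n\in\Ninf}w_nb_n$, as $b_\infty=0$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:reach}}

\begin{lemma}\label{lem:mix}
Let $(w_n)_{n\in\Ninf}$ be nonnegative and finitely supported, with $\sum_nw_n\leq1$. Then $\sum_nw_n(a_n,b_n)\in\mathcal P$.
\end{lemma}

\begin{proof}
Take a leaky Erlang CTMC that contains $u_n$ and $v_n$ whenever $w_n>0$. Add states $s$ and $s'$ with the label of the $u_n$ and with exit rates $q$ and $q/c$. With $\bar w=1-\sum_nw_n$, let
\[
P(s,\cdot)=\sum_nw_nP(u_n,\cdot)+\bar w1_f,\qquad P(s',\cdot)=\sum_nw_nP(v_n,\cdot)+\bar w1_f .
\]
The distributions of $s$ and $s'$ on the classes from Section~\ref{sec:def} differ by moving mass at most $\varepsilon$ from $g$ to $f$. Hence $s\sim_{\varepsilon,\delta}s'$. Conditioning on the first transition gives $\Prb_s(\reach g)=\sum_nw_na_n$ and $\Prb_{s'}(\reach g)=\sum_nw_nb_n$. \qed
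\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
\textbf{Item 1.} Let $(p,p')\in\mathcal P$. A label-defined $G$ satisfies $R(G)\subseteq G$ for every $(\varepsilon,\delta)$-bisimulation $R$. By Theorem~\ref{thm:comparison}, Jensen's inequality and the monotonicity of $\Lambda$,
\[
p\leq\sum_nw_na_n=\sum_nw_n\Lambda(b_n)\leq\Lambda\Big(\sum_nw_nb_n\Big)\leq\Lambda(p').
\]
As $\mathcal P$ is symmetric, also $p'\leq\Lambda(p)$.

Conversely, let $(p,p')$ satisfy both inequalities. By symmetry, assume $p\geq p'$. If $p=0$, apply Lemma~\ref{lem:mix} with $w=0$. Otherwise, the set of all $\gamma\geq1$ with $\gamma p\leq\Lambda(\gamma p')$ is nonempty, closed and bounded. Let $\gamma$ be its maximum and $(\bar p,\bar p')=(\gamma p,\gamma p')$. By continuity $\bar p=\Lambda(\bar p')$, and so $\bar p'\leq\bar p\leq a_1$. There are two cases.
\begin{itemize}
\item If $\bar p'\leq b_1$, then $(\bar p,\bar p')$ is a convex combination of at most two points $(a_n,b_n)$, by the definition of $\Lambda$. Divide the weights by $\gamma$ and apply Lemma~\ref{lem:mix}.
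\item If $b_1<\bar p'\leq a_1$, then $\bar p=a_1=1-e^{-x}$. For the tolerances $(\vartheta\varepsilon,\vartheta\delta)$ with $\vartheta\in[0,1]$, the value $a_1$ is unchanged, while $b_1$ becomes $(1-\vartheta\varepsilon)(1-\exp(-xe^{-\vartheta\delta}))$. This is continuous in $\vartheta$ and equals $a_1$ at $\vartheta=0$, so it equals $\bar p'$ for some $\vartheta$. Apply Lemma~\ref{lem:mix} with these smaller tolerances and the single weight $w_1=1/\gamma$.
\end{itemize}
In both cases $(p,p')\in\mathcal P$.

\smallskip\noindent\textbf{Item 2.} We have
\[
(a_{n+1}-b_{n+1})-(a_n-b_n)=(1-\kappa_n)(b_n-b_{n+1}).
\]
By Lemma~\ref{lem:slopes}, $\kappa_n<1$ for $n<N$ and $\kappa_n\geq1$ for $n\geq N$, and $N<\infty$ if $\delta>0$. So $a_n-b_n$ is maximal over $\Ninf$ at $n=N$. By Theorem~\ref{thm:comparison}, every $(p,p')\in\mathcal P$ satisfies $p-p'\leq\sum_nw_n(a_n-b_n)\leq a_N-b_N$, and by symmetry the same holds for $p'-p$. The states $u_N$ and $v_N$ attain this value by \eqref{eq:ab}. \qed
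\end{proof}

\begin{proof}[of Corollary~\ref{cor:closed}]
\textbf{Item 1.} If $\delta=0$, then $\kappa_n\leq1$ for all $n$, so $B=a_\infty-b_\infty=1-e^{-\varepsilon x}$. If $\varepsilon=0$ and $\delta>0$, then $\psi_x(k)\geq\psi_y(k)$ iff $k\geq(x-y)/\delta$. Hence
\begin{equation}\label{eq:N0}
N=\lceil(x-y)/\delta\rceil\quad\text{and}\quad B(0,\delta,x)=\Psi_x(N)-\Psi_y(N)=\TV(\psi_x,\psi_y).
\end{equation}
The function $z\mapsto\sqrt z\,\psi_z(k)$ takes its maximum $M_k$ at $z=k+\frac12$. For $k\geq1$, the concavity of $\ln$ gives $\ln(M_k/M_{k-1})=\int_{k-1/2}^{k+1/2}\ln z\,dz-\ln k\leq0$. So $M_k\leq M_0=1/\sqrt{2e}$, and
\[
B(0,\delta,x)=\int_y^x\psi_z(N-1)\,dz\leq\sqrt{2/e}\,\sqrt x\,(1-e^{-\delta/2})\leq\delta\sqrt{x/(2e)} .
\]

\noindent\textbf{Item 2.} For $z\leq x$ we have $r^k\psi_z(k)=e^{-\varepsilon z}\psi_{rz}(k)\geq e^{-\varepsilon x}\psi_{rz}(k)$. With $N$ as in Theorem~\ref{thm:main}, it follows that
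\begin{equation}\label{eq:product}
1-B\geq\sum_{k<N}r^k\psi_x(k)+\sum_{k\geq N}r^k\psi_y(k)\geq e^{-\varepsilon x}\sum_k\min\{\psi_{rx}(k),\psi_{ry}(k)\}.
\end{equation}
The last sum equals $1-B(0,\delta,rx)\geq1-B(0,\delta,x)$. This proves the first inequality, and the second follows from item~1.

\smallskip\noindent\textbf{Item 3.} Each minimum in \eqref{eq:product} is at least $e^{-rx}(ry)^k/k!$. Thus $1-B\geq e^{-x(1-r/c)}$. For $c>1$, this improves strictly on \eqref{eq:old} because
\[
\big(c(1+\varepsilon)-1\big)-(1-r/c)=(c+1/c-2)+\varepsilon(c-1/c)>0 .
\]
Finally, let $B_1=B(\varepsilon,0,x)$ and $B_2=B(0,\delta,x)$. Item~2 says $B\leq B_1+B_2-B_1B_2$, and $B_1B_2>0$ if $\varepsilon,\delta>0$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:steps}]
The claim is trivial if $s\in G\cup F$, so assume otherwise. Let $R$ be an $(\varepsilon,\delta)$-bisimulation containing $(s,s')$. Let $(X_k,Y_k)$ be the discrete-time chain on $S\times S$ that starts in $(s,s')$, moves according to $\omega_{u,v}$ from $(u,v)\in R$, and moves its components independently according to $P$ elsewhere. Each component is a Markov chain with matrix $P$. Let $M$ be the first $k$ with $X_k\in G\cup F$, and let $J$ be the first $k$ with $(X_k,Y_k)\notin R$. By Lemma~\ref{lem:coupling},
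\[
\Prb(J\leq M)=\sum_{k\geq0}\Prb(J=k+1,\ M>k)\leq\varepsilon\sum_{k\geq0}\Prb(M>k)=\varepsilon m .
\]

Let $\xi_0,\xi_1,\ldots$ be exponential with rate $1$, independent of each other and of the chain. Use $\xi_k/E(X_k)$ and $\xi_k/E(Y_k)$ as residence times, and let $T$ and $T'$ be the resulting hitting times of $G$. If $M<J$, then $X_k$ and $Y_k$ are related for all $k\leq M$. In this case either $T=T'=\infty$, or both are finite and $T/c\leq T'\leq cT$. Hence
\begin{align*}
\Prb(T\leq t<T')&\leq\varepsilon m+\Prb(t/c<T\leq t),\\
\Prb(T'\leq t<T)&\leq\varepsilon m+\Prb(t<T\leq ct).
\end{align*}
It remains to show that $\ln T$ lies in a given interval of length $\delta$ with probability at most $\delta\sqrt{m/(2\pi)}$.

Condition on a run with $M=k$ and $X_k\in G$. The sum $\Xi=\xi_0+\dots+\xi_{k-1}$ is independent of the proportions $(\xi_i/\Xi)_{i<k}$, and hence of $T/\Xi$. The density of $\ln\Xi$ at the point $\ln z$ is
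\[
z\psi_z(k-1)=k\psi_z(k)\leq k\psi_k(k)\leq\sqrt{k/(2\pi)},
\]
by Stirling's inequality. The conditional density of $\ln T=\ln\Xi+\ln(T/\Xi)$ obeys the same bound. The probability in question is therefore at most $\delta\,\Ex\sqrt{M/(2\pi)}\leq\delta\sqrt{m/(2\pi)}$.

For optimality, take $s=u_n$, $s'=v_n$, $G=\{g\}$ and $F=\{f\}$, so that $m=\sum_{k<n}r^k$. If $\delta=0$, the difference tends to $1-r^n=\varepsilon m$ as $t\to\infty$. If $\varepsilon=0$ and $x=n=m$, the difference is $\Psi_n(n)-\Psi_{n/c}(n)$. Divided by $\delta$, it tends to $n\psi_n(n)$ as $\delta\to0$, and $n\psi_n(n)/\sqrt{n/(2\pi)}\to1$ as $n\to\infty$. \qed
\end{proof}

\section{Proofs of Section~\ref{sec:all}}

\begin{proof}[of Corollary~\ref{cor:csl}]
Let $R$ be an $(\varepsilon,\delta)$-bisimulation. If $R(A)\subseteq A'$, $R(G)\subseteq G'$ and $(s,s')\in R$, then
\begin{equation}\label{eq:until}
\Prb_s(A\Until G)\leq\Prb_{s'}(A'\Until G')+B(\varepsilon,\delta,qt).
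\end{equation}
This is trivial for $s'\in G'$ and follows from Theorems~\ref{thm:comparison} and~\ref{thm:main} otherwise.

Write $\Sat(\chi)$ for the set of states satisfying $\chi$. We show $R(\Sat(\chi))\subseteq\Sat(\chi^+)$ by induction on $\chi$. Constants, literals, conjunctions and disjunctions are immediate. For $\mathsf P_{\geq p}(\chi_1\Until\chi_2)$, apply \eqref{eq:until} with the sets $\Sat(\chi_i)$ on the left and $\Sat(\chi_i^+)$ on the right. For $\mathsf P_{\leq p}(\neg\chi_1\Until\neg\chi_2)$, the induction hypothesis and the symmetry of $R$ give $R(\Sat(\neg\chi_i^+))\subseteq\Sat(\neg\chi_i)$. Now apply \eqref{eq:until} to these sets and the pair $(s',s)$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:strict}]
Let $N<\infty$ be as in Theorem~\ref{thm:main}. In Definition~\ref{def:leaky}, do not identify $u_0$ and $v_0$ with $g$. Instead, add two paths
\[
u_0\to u_{-1}\to\dots\to u_{-N}\to f\qquad\text{and}\qquad v_0\to v_{-1}\to\dots\to v_{-N}\to f,
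\]
whose transitions have probability $1$. For $i\leq0$, give $u_i$ and $v_i$ the label of $g$ and the exchanged rates $E(u_i)=q/c$ and $E(v_i)=q$. The equivalence with classes $\{g\}$, $\{f\}$ and $\{u_i,v_i\}$ is still an $(\varepsilon,\delta)$-bisimulation.

Let $\varphi$ say that the label at time $t$ is $L(g)$. Let $\Sigma$ be a sum of $2N$ independent exponential variables, $N$ with rate $q$ and $N$ with rate $q/c$. Let $\xi$ be an independent exponential variable with rate $q$. Subtracting the probability of having left the label $L(g)$ from that of having reached it gives
\[
\Prb_{u_N}(\varphi)=a_N-r^N\Prb(\Sigma+c\xi\leq t),\qquad\Prb_{v_N}(\varphi)=b_N-r^N\Prb(\Sigma+\xi\leq t).
\]
The difference is $B+r^N\Prb(\Sigma+\xi\leq t<\Sigma+c\xi)$, which exceeds $B$ since $c>1$. \qed
\end{proof}

For the two theorems we need an estimate for pure birth processes. Let $\Omega_k=\{(t_0,\ldots,t_{k-1})\in\mathbb R_{>0}^k:\sum_it_i\leq t\}$ carry the Lebesgue measure, where $\Omega_0$ is a single point of mass $1$. On $\Omega_k$, put $t_k=t-\sum_{i<k}t_i$. Let $\lambda=(\lambda_0,\lambda_1,\ldots)$ be a sequence in $(0,q]$. The birth process with these rates, observed until time $t$, has the following density on the disjoint union of the $\Omega_k$:
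\[
D_\lambda(t_0,\ldots,t_{k-1})=\Big(\prod_{i<k}\lambda_i\Big)\exp\Big(-\sum_{i\leq k}\lambda_it_i\Big).
\]

\begin{lemma}\label{lem:birth}
Let $\lambda,\lambda'$ be sequences in $(0,q]$ with $|\ln(\lambda'_i/\lambda_i)|\leq\delta$ for all $i$. Then
\begin{align}
\TV(D_\lambda,D_{\lambda'})&\leq2\Phi\big(\tfrac\delta2\sqrt{x+1}\big)-1+\tfrac\delta8\ln(1+x).\label{eq:upper}\\
\intertext{Moreover,}
B(0,\delta,x)&\geq2\Phi\big(\tfrac\delta2\sqrt x\big)-1-\delta(1+\delta\sqrt x)-\tfrac\delta8\ln(1+x).\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
Both claims are trivial for $\delta=0$, so let $\delta>0$.

\smallskip\noindent\textbf{The likelihood ratio.} Let $I_\tau$ be the number of jumps until time $\tau$ of the birth process with rates $\lambda$. Put $d_i=\ln(\lambda'_i/\lambda_i)$ and
\[
Z_\tau=\sum_{i<I_\tau}d_i-\int_0^\tau(\lambda'_{I_\eta}-\lambda_{I_\eta})\,d\eta .
\]
Then $e^{Z_t}=D_{\lambda'}/D_\lambda$. With $h_0(z)=\max\{0,1-e^z\}$, this gives
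\[
\TV(D_\lambda,D_{\lambda'})=\Ex\,h_0(Z_t).
\]

\noindent\textbf{Smoothing.} For $v>0$, let
\[
h_v(z)=\Phi\Big(\frac{v/2-z}{\sqrt v}\Big)-e^z\Phi\Big(\frac{-v/2-z}{\sqrt v}\Big),\qquad
\gamma_v(z)=\frac{e^{-(z-v/2)^2/(2v)}}{\sqrt{2\pi v}} .
\]
Then $h_v\to h_0$ pointwise as $v\to0$, and $h_v(0)=2\Phi(\sqrt v/2)-1$. Direct differentiation gives
\[
h_v'(z)=-e^z\Phi\Big(\frac{-v/2-z}{\sqrt v}\Big)\qquad\text{and}\qquad2\,\partial_vh_v=h_v''-h_v'=\gamma_v .
\]
Since $0\leq\gamma_v\leq1/\sqrt{2\pi v}$, the value $h_v(z)$ increases with $v$, and
\begin{equation}\label{eq:smooth}
0\leq h_v-h_0\leq\sqrt{v/(2\pi)} .
\end{equation}
It follows that $0\leq h_v\leq1$ and $|h_v'|\leq1$. Also, $|\gamma_v'|\leq1/(v\sqrt{2\pi e})\leq1/(4v)$.

Fix $z$ and let $Q(d)=h_v(z+d)-h_v(z)-(e^d-1)h_v'(z)$. Then $Q(0)=Q'(0)=0$ and $Q''(d)-Q'(d)=\gamma_v(z+d)$. Solving this equation gives
\[
Q(d)=\int_0^d(e^{d-\eta}-1)\,\gamma_v(z+\eta)\,d\eta .
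\]
The factor $e^{d-\eta}-1$ has constant sign between $0$ and $d$, and its integral is $e^d-1-d\geq0$. For $|d|\leq\delta$, the bound on $\gamma_v'$ thus yields
\begin{equation}\label{eq:taylor}
\big|Q(d)-(e^d-1-d)\gamma_v(z)\big|\leq(e^d-1-d)\,\frac\delta{4v} .
\end{equation}

\noindent\textbf{Bounding the drift.} Let $\sigma_i=2\lambda_i(e^{d_i}-1-d_i)$. By Taylor's theorem, $0\leq\sigma_i\leq d_i^2\max\{\lambda_i,\lambda_i'\}\leq q\delta^2$. Put
\[
V=t\cdot\sup_i\sigma_i\leq\delta^2x\qquad\text{and}\qquad v(\tau)=V+\delta^2-\int_0^\tau\sigma_{I_\eta}\,d\eta .
\]
Then $v(\tau)\geq\delta^2$ for $\tau\leq t$. While $I_\tau=i$, the variable $v$ has slope $-\sigma_i$ and $Z$ has slope $-\lambda_i(e^{d_i}-1)$, and $Z$ jumps by $d_i$ at rate $\lambda_i$. So the drift of the process $h_{v(\tau)}(Z_\tau)$ is
\[
\lambda_iQ(d_i)-\tfrac12\sigma_i\gamma_v(z)=\lambda_i\big(Q(d_i)-(e^{d_i}-1-d_i)\gamma_v(z)\big),
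\]
evaluated at $v=v(\tau)$ and $z=Z_\tau$. By \eqref{eq:taylor}, its absolute value is at most $\delta\sigma_i/(8v(\tau))$. On every path, the integral of this bound over $[0,t]$ is
\[
\frac\delta8\ln\frac{v(0)}{v(t)}\leq\frac\delta8\ln(1+x).
\]
The jump rates are bounded, and so are $h_v(z)$ and its first partial derivatives for $v\geq\delta^2$. Hence Dynkin's formula applies and gives
\begin{equation}\label{eq:dynkin}
\big|\Ex\,h_{v(t)}(Z_t)-h_{V+\delta^2}(0)\big|\leq\tfrac\delta8\ln(1+x).
\end{equation}
Now \eqref{eq:upper} follows from $h_0\leq h_{v(t)}$ and $V+\delta^2\leq\delta^2(x+1)$.

For \eqref{eq:lower}, take $\lambda_i=q$ and $\lambda_i'=q/c$ for all $i$. The likelihood ratio then depends only on the number of jumps, so $\TV(D_\lambda,D_{\lambda'})=\TV(\psi_x,\psi_y)=B(0,\delta,x)$. Here $v(t)=\delta^2$ on every path. By \eqref{eq:smooth} and \eqref{eq:dynkin},
\[
B(0,\delta,x)\geq2\Phi(\sqrt V/2)-1-\delta-\tfrac\delta8\ln(1+x).
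\]
Moreover, $V=2x(e^{-\delta}-1+\delta)\geq\delta^2xe^{-\delta}$, so $\sqrt V\geq\delta\sqrt x-\delta^2\sqrt x$. As $z\mapsto2\Phi(z/2)$ is increasing and $1$-Lipschitz, \eqref{eq:lower} follows. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:all}]
Let $R$ be an $(\varepsilon,\delta)$-bisimulation containing $(s,s')$, and let $\varphi$ be a $t$-bounded property. Let $(X_i,Y_i)$ be the discrete-time chain on $R$ with matrix $K$ that starts in $(s,s')$. By \eqref{eq:K} and induction on $k$, every state sequence $s_0\ldots s_k$ with $s_0=s$ satisfies
\[
r^k\,\Prb(X_0=s_0,\ldots,X_k=s_k)\leq\prod_{i<k}P(s_i,s_{i+1}).
\]
The same holds for $Y$ and $s'$.

Put $\lambda_i=E(X_i)$ and $\lambda_i'=E(Y_i)$. As $L(X_i)=L(Y_i)$, a point of $\Omega_k$ determines the same timed trace for $X$ and for $Y$. Let $C_k\subseteq\Omega_k$ be the random set of points whose trace is in $\varphi$. Decomposing by the states visited until time $t$ gives
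\[
1-\Prb_s(\varphi)\geq\Ex\sum_kr^k\int_{\Omega_k\setminus C_k}D_\lambda
\qquad\text{and}\qquad
\Prb_{s'}(\varphi)\geq\Ex\sum_kr^k\int_{C_k}D_{\lambda'} .
\]
On $\Omega_k$ we have $r^kD_\lambda=D_{r\lambda}\exp(-\varepsilon\sum_{i\leq k}\lambda_it_i)\geq e^{-\varepsilon x}D_{r\lambda}$, and likewise for $\lambda'$. Adding the two inequalities therefore yields
\begin{align*}
1-\big(\Prb_s(\varphi)-\Prb_{s'}(\varphi)\big)
&\geq e^{-\varepsilon x}\,\Ex\sum_k\int_{\Omega_k}\min\{D_{r\lambda},D_{r\lambda'}\}\\
&=e^{-\varepsilon x}\big(1-\Ex\,\TV(D_{r\lambda},D_{r\lambda'})\big).
\end{align*}
On every run, $r\lambda$ and $r\lambda'$ satisfy the assumptions of Lemma~\ref{lem:birth}. Inserting \eqref{eq:upper} bounds $\Prb_s(\varphi)-\Prb_{s'}(\varphi)$ as claimed, and the opposite difference is symmetric. For $\delta=0$, the bound equals $1-e^{-\varepsilon x}=B$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:asymptotic}]
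Put $\alpha=\varepsilon x$, $\beta=\delta\sqrt x$ and $\ell=\ln x$, and assume $\ell\geq8$. Then $\Gamma=1-2e^{-\alpha}\Phi(-\beta/2)$. All implied constants below are absolute.

\smallskip\noindent\textbf{Case $\alpha,\beta\leq\ell$.} Since $\delta\sqrt{x+1}\leq\beta+\delta$, Theorem~\ref{thm:all} gives
\[
B\leq B^*\leq\Gamma+\mathcal O(\beta\ell/\sqrt x).
\]
If $\delta=0$, then $B=\Gamma$. Otherwise, let $n=\lceil(x-y)/\delta\rceil$ and $B_0=B(0,\delta,x)$. Then $x(1-\delta/2)\leq n\leq x+1$. By Theorem~\ref{thm:main} and \eqref{eq:N0},
\[
1-B\leq1-a_n+b_n=r^n(1-B_0)+\sum_{k<n}(r^k-r^n)\psi_x(k).
\]
Here $r^n\leq e^{-\varepsilon n}\leq e^{-\alpha}+\alpha\delta/2$. For $k<n$ we have $r^k-r^n\leq\varepsilon(n-k)\leq\varepsilon(1+|x-k|)$. As $\psi_x$ has mean and variance $x$, the last sum is at most $\varepsilon(1+\sqrt x)$. Together with \eqref{eq:lower}, this gives
\begin{align*}
B&\geq\Gamma-\delta(1+\beta)-\tfrac\delta8\ln(1+x)-\tfrac12\alpha\delta-\varepsilon(1+\sqrt x)\\
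&\geq\Gamma-\mathcal O\big((\alpha+\beta)\ell/\sqrt x\big).
\end{align*}
The functions $1-e^{-z}$ and $2\Phi(z/2)-1$ are increasing and concave for $z\geq0$, vanish at $0$ and exceed $\frac13$ at $1$. Hence
\[
\Gamma\geq\max\{1-e^{-\alpha},\,2\Phi(\beta/2)-1\}\geq\tfrac13\min\{1,\max\{\alpha,\beta\}\}\geq\frac{\alpha+\beta}{6\ell}.
\]
So $B$ and $B^*$ differ from $\Gamma$ by $\mathcal O(\Gamma\ell^2/\sqrt x)$.

\smallskip\noindent\textbf{Case $\max\{\alpha,\beta\}>\ell$.} Lower the tolerances so that $\alpha$ and $\beta$ become $\min\{\alpha,\ell\}$ and $\min\{\beta,\ell\}$. This increases neither $B$ nor $\Gamma$. The new value of $\Gamma$ is at least $1-1/x$, because $e^{-\ell}=1/x$ and $2\Phi(-\ell/2)\leq e^{-\ell^2/8}\leq1/x$. By the first case, the new value of $B$ is at least $1-\mathcal O(\ell^2/\sqrt x)$. Thus the original values of $B$, $B^*$ and $\Gamma$ all lie between $1-\mathcal O(\ell^2/\sqrt x)$ and $1$, and $\Gamma\geq1-1/x$. The claim follows. \qed
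\end{proof}

\section{Proofs of Section~\ref{sec:rewards}}

\begin{proof}[of Proposition~\ref{prop:rewards}]
The reward earned during one stay in $u$ is exponential with rate $\hat E(u)=E(u)/\rho(u)$. So the probability of $\lozenge_{\leq z}G$ in $(S,P,E,L)$ equals the probability of $\lozenge^{\leq z}G$ in the $\hat q$-bounded CTMC $(S,P,\hat E,L)$. By the triangle inequality, an $(\varepsilon,\delta,\mu)$-bisimulation on the former chain is an $(\varepsilon,\delta+\mu)$-bisimulation on the latter. This proves the bound.

For equality, take a leaky Erlang CTMC for $(\varepsilon,\delta)$ with $q=\hat q$. Give reward $e^\mu$ to the states $v_n$ with $n\geq1$, and reward $1$ to all others. The transformed chain is a leaky Erlang CTMC for $(\varepsilon,\delta+\mu)$. If it is long enough, it attains $B(\varepsilon,\delta+\mu,\hat qz)$ by Theorem~\ref{thm:main}. \qed
\end{proof}

\end{document}
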